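\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*, widest=iii, label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cc}{\mathfrak{c}}
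\newcommand{\aT}{\mathfrak{a}_T}
\newcommand{\cut}{\mathord{\upharpoonright}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dens}{dens}

\title[Klee's cardinal condition]{Klee's cardinal condition for tilings and coverings of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In 1981 Klee tiled $\ell_1(\kappa)$ with disjoint unit balls, under the assumption that $\kappa^\omega=\kappa$. We determine, in \textsf{ZFC} and for all infinite cardinals, to what extent this assumption is needed. We prove that:
\begin{enumerate}
\item $\ell_1(\kappa)$ has a tiling, a star-finite covering, or a point-finite covering by balls if and only if $\kappa^\omega=\kappa$, and no separable octahedral Banach space has any of them;
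\item a uniformly convex and uniformly smooth Banach space of density $\kappa$ has a point-finite covering by balls, each of them open or closed, if and only if $\kappa^\omega=\kappa$;
\item $\ell_1(\kappa)$ has a normal disjoint tiling by star-shaped bodies if and only if $[0,1]$ has a non-trivial partition into at most $\kappa$ closed sets.
\end{enumerate}
This settles the problem of star-finite coverings of $\ell_1$, a problem of De~Bernardi, and two questions of Koszmider and Szewczak.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Coverings of infinite-dimensional Banach spaces by convex sets are forced to be irregular. The first result of this kind is Corson's theorem \cite{Corson}, that an infinite-dimensional reflexive space has no locally finite covering by bounded convex sets. Fonf and Zanco \cite{FZ06} extended it to all Banach spaces that are not $c_0$-saturated. Against this background, Klee \cite{Klee} discovered that $\ell_1(\kappa)$ is a union of pairwise disjoint closed unit balls whenever $\kappa^\omega=\kappa$. His proof enumerates the space and covers one point at a time, with a ball whose centre is pushed off in a direction that has not been used before. The equality $\kappa^\omega=\kappa$ ensures that the points are no more numerous than the directions. Whether it is more than a convenience is a question that goes back to Klee's paper; see \cite[p.~258]{Klee} and the discussion in \cite[Section~1]{KS}.

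\begin{problem}\label{pr:Klee}
For which infinite cardinals $\kappa$ does $\ell_1(\kappa)$ admit a tiling by balls, or a tiling with similar geometric features?
\end{problem}

Let us review what is known. Klee excluded disjoint tilings by balls when $\kappa<\cc$. De~Bernardi, Russo, Sezgek, and Somaglia \cite{DRSSell1} recently excluded all tilings by balls in the same range. For uncountable $\kappa$ of countable cofinality, Koszmider and Szewczak \cite[Theorem~1.2]{KS} excluded normal disjoint tilings by bodies $K+B_{\ell_1(\kappa)}$ with $K$ closed and separable. They report that De~Bernardi, Russo, and Somaglia independently obtained an analogous result for disjoint tilings by balls. They also point out that the remaining cardinals with $\kappa^\omega>\kappa$, which come from failures of the singular cardinal hypothesis, seem not to have been considered.

Less is known when the balls may overlap. By \cite{DSV}, infinite-dimensional LUR or uniformly smooth Banach spaces have no star-finite covering by closed balls, and neither has $c_0$. The case of $\ell_1$ was raised in \cite{DRSSell1} and answered there under the extra hypothesis of a uniform bound on the number of neighbours of a ball. Our first result deals with all these cases at once. Throughout the paper, \emph{a ball has positive radius and may be open or closed}.

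\begin{mainth}\label{A}
For an infinite cardinal $\kappa$ the following are equivalent:
\begin{enumerate}
\item $\kappa^\omega=\kappa$;
\item $\ell_1(\kappa)$ admits a tiling by closed balls;
\item $\ell_1(\kappa)$ admits a star-finite covering by balls;
\item $\ell_1(\kappa)$ admits a point-finite covering by balls;
\item $\ell_1(\kappa)$ admits a covering by balls such that each point is interior to only finitely many of them.
\end{enumerate}
Further, no separable octahedral Banach space admits a covering as in \textup{(v)}.
\end{mainth}

The last clause applies to $\ell_1$, $L_1[0,1]$, $\mathcal{C}([0,1])$, and all separable spaces with the Daugavet property. It should be compared with \cite[Theorem~4.2]{DRSS}, by which all these spaces have lattice packings by unit balls that become coverings after an arbitrarily small inflation.

Klee also asked whether $\ell_p(\kappa)$, for $1<p<\infty$, has a point-finite covering by closed balls or open balls \cite[Question~2.6]{Klee}. Coverings by closed balls were excluded for $\ell_2$ in \cite{FZ14}, and for all separable uniformly convex and uniformly smooth spaces by Fonf, Levin, and Zanco \cite{FLZ}. De~Bernardi \cite{DB} then proved that such a space has no point-finite covering by balls, each open or closed, as long as its density is less than $\cc$. His paper ends with the following problem, recorded there as open even for Hilbert spaces.

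\begin{problem}[De~Bernardi]\label{pr:DB}
Does the same conclusion hold for uniformly convex and uniformly smooth spaces of density at least $\cc$?
\end{problem}

The answer is negative, and Klee's condition is again the dividing line.

\begin{mainth}\label{B}
An infinite-dimensional, uniformly convex and uniformly smooth Banach space of density $\kappa$ admits a point-finite covering by balls if and only if $\kappa^\omega=\kappa$.
\end{mainth}

Thus $\ell_2(\cc)$ has such a covering, $\ell_2(\omega_\omega)$ does not, and $\ell_2(\omega_1)$ has one precisely when the continuum hypothesis holds. We stress that our covering contains both open and closed balls. If Klee's question is read as asking for closed balls only, Theorem~\ref{B} answers it when $\kappa^\omega>\kappa$ and makes no assertion when $\kappa^\omega=\kappa$.

We finally turn to the second half of Problem~\ref{pr:Klee}. By side-by-side Sacks forcing, Koszmider and Szewczak \cite[Theorem~1.1]{KS} proved that, for $\kappa\in\{\omega_1,\omega_2\}$, it is consistent with an arbitrarily large continuum that $\ell_1(\kappa)$ has a normal disjoint tiling by star-shaped bodies $K+B_{\ell_1(\kappa)}$, with $K$ compact. They asked the following \cite[Question~1.3]{KS}.

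\begin{problem}[Koszmider and Szewczak]\label{pr:KS}
Let $n\geq3$. Is it consistent with $\omega_n<\cc$ that $\ell_1(\omega_n)$ has a normal disjoint tiling by bodies $K+B_{\ell_1(\omega_n)}$, with $K$ separable? Is it consistent that $\ell_1(\omega_\omega)$ has a normal disjoint tiling by star-shaped bodies?
\end{problem}

Let $\aT$ be the least size of a partition of $[0,1]$ into at least two non-empty closed sets. Then $\omega_1\leq\aT\leq\cc$, the first inequality being Sierpi\'nski's theorem \cite{Sierpinski}.

\begin{mainth}\label{C}
For an infinite cardinal $\kappa$ the following are equivalent:
\begin{enumerate}
\item $\kappa\geq\aT$;
\item $\ell_1(\kappa)$ admits a disjoint tiling with at least two tiles;
\item $\ell_1(\kappa)$ admits a normal disjoint tiling by star-shaped bodies.
\end{enumerate}
If $\aT\leq\kappa<\omega_\omega$, the tiles in \textup{(iii)} can be taken of the form $K+B_{\ell_1(\kappa)}$, with $K$ compact.
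\end{mainth}

In particular, (iii) holds in \textsf{ZFC} for every $\kappa\geq\cc$. Moreover, $\aT=\omega_1$ is consistent with $\cc>\omega_\omega$; this follows, for instance, from the theorem of Koszmider and Szewczak just quoted and the easy implication (ii)$\Rightarrow$(i). In such a model both questions in Problem~\ref{pr:KS} have a positive answer, for all $n$ simultaneously.

Our methods come from the two ways in which orthogonal directions are used in \cite{DRSS} to estimate packing constants. The lower bound \cite[Theorem~5.10]{DRSS} takes a point in a hole of a packing and moves it orthogonally to all nearby centres, which forces further balls to appear. We iterate this displacement. It shows that the set of points not interior to any ball of a covering can be continued in every unused subspace. Hence this set contains a tree with $\kappa^\omega$ branches, while one ball can absorb at most $\cc$ of them. The upper bound \cite[Theorem~4.1]{DRSS} is Klee's induction, in which an uncovered point receives a centre in a new direction. For Theorem~\ref{B} we attach two tangent balls to each such point. For Theorem~\ref{C} we treat a whole closed set in one step, as Koszmider and Szewczak do, but we arrange the induction in only $\omega_1$ stages. The uncovered set is then always a $G_\delta$, and no forcing is needed.

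Section~\ref{s:prelim} fixes the terminology and Section~\ref{s:tree} contains the tree argument. Theorems~\ref{A}, \ref{B}, and~\ref{C} are proved in Sections~\ref{s:octa}, \ref{s:UC}, and~\ref{s:star} respectively. Some problems are listed in Section~\ref{s:problems}.

\section{Preliminaries}\label{s:prelim}
All Banach spaces are real and infinite dimensional. We write $B(x,r)$ and $U(x,r)$ for the closed and the open ball, $B_\X$ and $S_\X$ for the closed unit ball and the unit sphere, and $\delta_\X$ for the modulus of convexity of $\X$. Cardinals are initial ordinals and $\cc=2^\omega$.

\subsection{Coverings and tilings}
A family of sets is \emph{point-finite} if each point belongs to finitely many members, and \emph{star-finite} if each member meets finitely many others. A \emph{body} is a set that is the closure of its non-empty interior. A \emph{tiling} is a covering by bodies with disjoint interiors. It is \emph{disjoint} if the bodies themselves are disjoint, and \emph{normal} if there are $r,R>0$ such that each tile contains a ball of radius $r$ and lies in a ball of radius $R$. A set $T$ is \emph{star-shaped} if there is $p\in T$ with $[p,x]\subseteq T$ for all $x\in T$.

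\begin{definition}
An indexed family $\B$ of balls in $\X$ is \emph{interior-finite} if each point of $\X$ is interior to finitely many members. Its set of \emph{holes} is the closed set
\[ H(\B)\coloneqq\X\setminus\bigcup_{B\in\B}\inte B. \]
\end{definition}

Tilings by balls, star-finite families of balls, and point-finite families of balls are interior-finite. Since the interior of each ball meets any given dense set, every interior-finite family satisfies
\begin{equation}\label{eq:card}
|\B|\leq\dens(\X).
\end{equation}
For a ball $B$ with centre $c_B$ and radius $r_B$, and for an interior-finite family $\B$, we put
\[ d_B(x)\coloneqq r_B-\|x-c_B\|,\qquad \Phi(x)\coloneqq\sup\big(\{0\}\cup\{d_B(x)\colon B\in\B\}\big). \]
At each point only finitely many $d_B$ are positive. Thus $\Phi$ is finite and $1$-Lipschitz, and its zero set is $H(\B)$.

\subsection{Markushevich bases}
A \emph{Markushevich basis} of $\X$ is a biorthogonal system $(e_\gamma,e_\gamma^*)_{\gamma<\kappa}$ such that the vectors $e_\gamma$ span a dense subspace and the functionals $e_\gamma^*$ separate points. We always normalise it by $\|e_\gamma^*\|=1$. For $\Gamma\subseteq\kappa$ we let $\X(\Gamma)$ be the closed span of $\{e_\gamma\}_{\gamma\in\Gamma}$.

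\begin{fact}\label{f:M}
A reflexive space $\X$ of density $\kappa$ has a Markushevich basis $(e_\gamma,e_\gamma^*)_{\gamma<\kappa}$. For such a basis:
\begin{enumerate}
\item the set $\{\gamma\colon|e_\gamma^*(x)|>\e\}$ is finite, for all $x\in\X$ and $\e>0$;
\item the set $\{\gamma\colon f(e_\gamma)\neq0\}$ is countable, for all $f\in\X^*$.
\end{enumerate}
\end{fact}

The existence is classical; see, \emph{e.g.}, \cite{HMVZ}. Item (i) follows by approximating $x$ with finite linear combinations. Item (ii) holds because, by reflexivity, the span of the functionals $e_\gamma^*$ is norm dense in $\X^*$.

\section{A tree of holes}\label{s:tree}
The negative parts of Theorems~\ref{A} and~\ref{B} rest on one counting argument. Its first hypothesis says that each vector is strictly orthogonal to all but countably many coordinates. The second says that the holes can be continued in every infinite set of coordinates.

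\begin{proposition}\label{p:tree}
Let $\X$ be a Banach space with a Markushevich basis $(e_\gamma,e_\gamma^*)_{\gamma<\kappa}$. Let $\B$ be a covering of $\X$ by balls such that $H\coloneqq H(\B)$ is non-empty. Suppose that:
\begin{enumerate}
\item for each $z\in\X\setminus\{0\}$ there is a countable set $\Sigma(z)\subseteq\kappa$ such that $\|z+h\|>\|z\|$ for all non-zero $h\in\X(\kappa\setminus\Sigma(z))$;
\item for each $x\in H$ and each infinite $\Gamma\subseteq\kappa$, the point $x$ is not isolated in $H\cap(x+\X(\Gamma))$.
\end{enumerate}
Then $\kappa^\omega\leq|\B|\cdot\cc$.
\end{proposition}

\begin{proof}
We call the finite sequences in $\kappa$ \emph{nodes} and the infinite sequences \emph{branches}. There are $\kappa$ nodes, so we can assign to them pairwise disjoint infinite sets $\Gamma_s\subseteq\kappa$. Pick $x_\emptyset\in H$. Using (ii), choose recursively points $x_s\in H$ such that, if $s$ has length $n\geq1$,
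\[ h_s\coloneqq x_s-x_{s\cut(n-1)}\in\X(\Gamma_s)\qquad\text{and}\qquad 0<\|h_s\|<2^{-n}. \]
For each branch $b$, put $x_b\coloneqq\lim_n x_{b\cut n}$. We claim that
\begin{equation}\label{eq:tail}
x_b-x_{b\cut n}=\sum_{m>n}h_{b\cut m}\neq0\qquad\text{for all }n.
\end{equation}
Indeed, some $e_\gamma^*$ does not vanish at $h_{b\cut(n+1)}$. Then $\gamma\in\Gamma_{b\cut(n+1)}$, so $e_\gamma^*$ annihilates all the other summands.

Fix $B\in\B$. It suffices to show that $x_b\in B$ for at most $\cc$ branches $b$. For each node $t$ we have $\|x_t-c_B\|\geq r_B>0$, because $x_t\in H$. Let $N(t)$ be the set of nodes $s$ such that $\Gamma_s$ meets $\Sigma(x_t-c_B)$; this set is countable. Hence the smallest set $T$ of nodes that contains $\emptyset$, and includes $N(t)$ whenever $t\in T$, is countable too.

Suppose that $x_b\in B$ and $b\cut n\in T$. If no $b\cut m$ with $m>n$ belonged to $N(b\cut n)$, then (i) and \eqref{eq:tail} would give
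\[ \|x_b-c_B\|>\|x_{b\cut n}-c_B\|\geq r_B, \]
which is false. So $b\cut m\in T$ for some $m>n$. Starting from $n=0$, we see that infinitely many initial segments of $b$ lie in $T$. Therefore $b$ is the union of a subset of the countable set $T$, and there are at most $\cc$ such branches.
\end{proof}

\section{Octahedral spaces and \texorpdfstring{$\ell_1(\kappa)$}{l1(kappa)}}\label{s:octa}
In this section we prove Theorem~\ref{A}. Let $\theta\in(0,1]$. We say that $\X$ is \emph{$\theta$-octahedral} if, for each finite-dimensional $\Z\subseteq\X$ and each $\e>0$, there is $v\in S_\X$ with
\[ \|z+tv\|\geq(1-\e)\big(\|z\|+\theta|t|\big)\qquad(z\in\Z,\ t\in\R). \]
This is $\phi$-octahedrality in the sense of \cite[Definition~5.3]{DRSS}, for the modulus $\phi(t)=\theta t$. The case $\theta=1$ is octahedrality, which holds in $\ell_1(\Gamma)$ for every infinite set $\Gamma$.

An orthogonal step leads out of finitely many balls at a linear rate, but it might enter new ones. The variational principle takes care of the resulting iteration.

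\begin{lemma}\label{l:exit}
Let $\B$ be an interior-finite family of balls in a $\theta$-octahedral Banach space $\X$. For every $y\in\X$ there is $z\in H(\B)$ with $\|z-y\|\leq2\Phi(y)/\theta$.
\end{lemma}

\begin{proof}
Ekeland's principle \cite{Ekeland} gives $z\in\X$ such that $\Phi(z)+\frac\theta2\|z-y\|\leq\Phi(y)$ and
\begin{equation}\label{eq:Ek}
\Phi(w)\geq\Phi(z)-\tfrac\theta2\|w-z\|\qquad(w\in\X).
\end{equation}
We only have to prove that $a\coloneqq\Phi(z)$ vanishes. Suppose that $a>0$ and put $t\coloneqq a/3$. Let $B_1,\dots,B_n$ be the members of $\B$ with $z$ in their interior. Applying the definition to the span of the vectors $z-c_{B_i}$, with $\e$ small, we find $v\in S_\X$ such that
\[ \|z+tv-c_{B_i}\|>\|z-c_{B_i}\|+\tfrac\theta2t\qquad(i=1,\dots,n). \]
Thus $d_{B_i}(z+tv)<a-\frac\theta2t$. Every other $B\in\B$ satisfies $d_B(z+tv)\leq t$, and $0<t<a-\frac\theta2t$. Consequently $\Phi(z+tv)<a-\frac\theta2t$, contrary to \eqref{eq:Ek}.
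\end{proof}

\begin{proposition}\label{p:octa}
Let $\B$ be an interior-finite family of balls in a $\theta$-octahedral Banach space $\X$. Then $H(\B)$ is non-empty and has no isolated points. If $\X$ is separable, at least $\cc$ points of $\X$ lie outside $\bigcup_{B\in\B}\overline B$.
\end{proposition}

\begin{proof}
The set $H\coloneqq H(\B)$ is non-empty by Lemma~\ref{l:exit}. Take $x\in H$, $c\in\X$, and $r\geq0$ with $\|x-c\|\geq r$. For $t>0$, the family $\B$ remains interior-finite when we add the ball $U(c,r+t)$. The function $\Phi$ of the enlarged family is at most $t$ at $x$. So Lemma~\ref{l:exit} gives $z\in H$ with
\[ \|z-x\|\leq2t/\theta\qquad\text{and}\qquad\|z-c\|\geq r+t. \]
The choice $c=x$, $r=0$ shows that $x$ is not isolated in $H$. The choice $c=c_B$, $r=r_B$ shows that $H\cap\overline B$ is nowhere dense in $H$, for each $B\in\B$.

If $\X$ is separable, $\B$ is countable by \eqref{eq:card}. By Baire's theorem, $H\setminus\bigcup_B\overline B$ is a dense $G_\delta$ subset of a non-empty complete metric space without isolated points. Hence it has at least $\cc$ elements.
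\end{proof}

We pass to $\ell_1(\kappa)$ through its coordinate subspaces. The observation that balls have balls as their traces on these subspaces is used for a similar purpose in \cite[Section~3]{DRSSell1}.

\begin{proof}[Proof of Theorem~\ref{A}]
The last clause is contained in Proposition~\ref{p:octa}. If (i) holds, Klee's tiling by disjoint closed unit balls \cite{Klee} witnesses (ii)--(v). Each of (ii)--(iv) implies (v). So it remains to deduce (i) from the existence of an interior-finite covering $\B$ of $\ell_1(\kappa)$ by balls. Put $H\coloneqq H(\B)$.

Fix $x\in\ell_1(\kappa)$ and an infinite set $\Gamma\subseteq\kappa$. For $B\in\B$, let
\[ c'_B\coloneqq(c_B-x)\cut_\Gamma,\qquad r'_B\coloneqq r_B-\|(c_B-x)\cut_{\kappa\setminus\Gamma}\|. \]
Then $d_B(x+h)=r'_B-\|h-c'_B\|$ for all $h\in\ell_1(\Gamma)$. Therefore the balls of $\ell_1(\Gamma)$ with centre $c'_B$ and radius $r'_B>0$ form an interior-finite family $\B'$, and
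\[ H(\B')=\{h\in\ell_1(\Gamma)\colon x+h\in H\}. \]
By Proposition~\ref{p:octa}, $H$ is non-empty and satisfies hypothesis (ii) of Proposition~\ref{p:tree}, for the canonical basis. Hypothesis (i) holds with $\Sigma(z)$ equal to the support of $z$. Together with \eqref{eq:card}, this gives $\kappa^\omega\leq\kappa\cdot\cc$.

Now let $\Gamma$ be countably infinite. By Proposition~\ref{p:octa}, at least $\cc$ points of $x+\ell_1(\Gamma)$ are not covered by the balls with $r'_B>0$. Each of the remaining balls contains at most one point of $x+\ell_1(\Gamma)$. Thus $\cc\leq|\B|\leq\kappa$, and so $\kappa^\omega=\kappa$.
\end{proof}

\section{Uniformly convex spaces}\label{s:UC}
We now prove Theorem~\ref{B}, beginning with the construction, which needs no smoothness.

\subsection{A point-finite covering}
Klee's induction places the uncovered point on the boundary of a new unit ball. The interiors of these balls turn out to be point-finite. We therefore keep the interior, and cover the point itself by a smaller closed ball, tangent from the inside.

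\begin{theorem}\label{t:cover}
Let $\X$ be a uniformly convex Banach space of density $\kappa$, where $\kappa^\omega=\kappa$. Then $\X$ has a point-finite covering that consists of open balls of radius $1$ and closed balls of radius $1/2$.
\end{theorem}

\begin{proof}
Since $|\X|=\kappa^\omega=\kappa$, there is an injective enumeration $(u_\alpha)_{\alpha<\kappa}$ of $\X$. Fix a Markushevich basis as in Fact~\ref{f:M}. By transfinite induction we define a set $A\subseteq\kappa$ and, for each $\alpha\in A$, an index $\gamma_\alpha<\kappa$, an open ball $U_\alpha$, and a closed ball $B_\alpha$.

We put $\alpha$ in $A$ if and only if $u_\alpha\notin U_\beta$ for all $\beta\in A$ with $\beta<\alpha$. In this case we choose $\gamma_\alpha$, different from the indices chosen earlier, such that $e^*_{\gamma_\alpha}(u_\alpha)=0$. This is possible because $\kappa$ is uncountable and, by Fact~\ref{f:M}(i), at most $\max\{|\alpha|,\omega\}$ indices are excluded. By reflexivity there is $v_\alpha\in S_\X$ with $e^*_{\gamma_\alpha}(v_\alpha)=1$. We set
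\[ U_\alpha\coloneqq U(u_\alpha+v_\alpha,1),\qquad B_\alpha\coloneqq B\big(u_\alpha+\tfrac12v_\alpha,\tfrac12\big). \]
These balls cover $\X$. Indeed, $u_\alpha\in B_\alpha$ if $\alpha\in A$, and otherwise $u_\alpha$ lies in some $U_\beta$.

Suppose that a point $x$ belongs to infinitely many balls $U_\alpha$. Take $\alpha_0<\alpha_1<\cdots$ in $A$ with $x\in U_{\alpha_n}$ for all $n$. The vectors $v_{\alpha_n}$ and $w_n\coloneqq u_{\alpha_n}+v_{\alpha_n}-x$ lie in $B_\X$, and
\[ \Big\|\frac{v_{\alpha_n}+w_n}2\Big\|\geq e^*_{\gamma_{\alpha_n}}\Big(\frac{v_{\alpha_n}+w_n}2\Big)=1-\frac12e^*_{\gamma_{\alpha_n}}(x). \]
The right-hand side tends to $1$ by Fact~\ref{f:M}(i), since the indices $\gamma_{\alpha_n}$ are distinct. Uniform convexity gives $\|u_{\alpha_n}-x\|=\|w_n-v_{\alpha_n}\|\to0$. As $U_{\alpha_0}$ is a neighbourhood of $x$, it contains $u_{\alpha_n}$ for large $n$. This contradicts $\alpha_n\in A$. Hence the family $\{U_\alpha\}_{\alpha\in A}$ is point-finite.

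Finally, let $x\in B_\alpha\setminus U_\alpha$. The vectors $x-u_\alpha-\frac12v_\alpha$ and $-\frac12v_\alpha$ have norm at most $\frac12$, and their sum has norm at least $1$. By strict convexity they are equal, that is, $x=u_\alpha$. Thus $B_\alpha\subseteq U_\alpha\cup\{u_\alpha\}$. Since the points $u_\alpha$ are distinct, $\{B_\alpha\}_{\alpha\in A}$ is point-finite as well.
\end{proof}

\subsection{The obstruction}
For the converse we use two published results. The first is the main theorem of \cite[Section~3]{DB}. The second is a form of Corson's theorem \cite[Lemma~2.5]{FLZ}; as noted in \cite[Section~3]{DB}, the sets in it need not be closed.

\begin{theorem}[De~Bernardi]\label{t:DB}
Let $\X$ be uniformly convex and uniformly smooth. Then $\X$ has no point-finite covering by open balls. If $\dens(\X)<\cc$, it has no point-finite covering by balls.
\end{theorem}

\begin{lemma}[Fonf, Levin, and Zanco]\label{l:FLZ}
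Let $\Y$ be an infinite-dimensional reflexive space and $a>b>c>0$. A family of convex subsets of $B(0,a)\setminus U(0,c)$ that covers $B(0,a)\setminus U(0,b)$ is not locally finite in $\Y$.
\end{lemma}

The next two lemmas are variants of \cite[Proposition~2.3 and Fact~2.4]{FLZ}. We include proofs of the versions that we need.

\begin{lemma}\label{l:radii}
Let $\B$ be an interior-finite family of balls in a uniformly smooth space $\X$, and let $x\in\X$. There are $a,M>0$ such that each member of $\B$ that meets $B(x,a)$ has radius at most $M$.
\end{lemma}

\begin{proof}
Otherwise there are distinct $B_n\in\B$ with $\dist(x,B_n)\to0$ and $r_{B_n}\to\infty$. After discarding finitely many, $x\notin\inte B_n$. Then $d_{B_n}(x)\to0$, and $z_n\coloneqq c_{B_n}-x$ satisfies $\|z_n\|\to\infty$. Take $f_n\in S_{\X^*}$ with $f_n(z_n)=\|z_n\|$. By uniform smoothness and homogeneity,
\[ \sup_{h\in B_\X}\big(\|z_n-h\|-\|z_n\|+f_n(h)\big)\to0. \]
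So there are positive numbers $\eta_n\to0$ with $d_{B_n}(x+h)\geq f_n(h)-\eta_n$ for all $h\in B_\X$. The functionals $f_n/\eta_n$ are unbounded in norm. By the Banach--Steinhaus theorem, some $h\in B_\X$ satisfies $f_n(h)>\eta_n$ for infinitely many $n$. Then $x+h$ is interior to infinitely many $B_n$, a contradiction.
\end{proof}

\begin{lemma}\label{l:hull}
Let $\X$ be uniformly convex and $\eta,M>0$. There is $\sigma=\sigma(\eta,M)>0$ with the following property. If $B$ is a ball of radius at most $M$, $z\notin\inte B$, and $E\subseteq B\setminus U(z,\eta)$, then $\conv E$ is disjoint from $U(z,\sigma)$.
\end{lemma}

\begin{proof}
We may assume that $M\geq\eta$. Put $\sigma\coloneqq\frac\eta8\delta_\X\big(\frac\eta{2M}\big)$, and suppose that $w\in\conv E$ and $\|w-z\|<\sigma$. Take $g\in S_{\X^*}$ with $g(w-c_B)=\|w-c_B\|$, and then $y\in E$ with $g(y)\geq g(w)$. Both $y$ and $w$ lie in $B$, and $\|y-w\|\geq\eta/2$. Hence $r_B\geq\eta/4$ and
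\[ \|w-c_B\|\leq\Big\|\frac{y+w}2-c_B\Big\|\leq r_B-r_B\,\delta_\X\Big(\frac\eta{2r_B}\Big)\leq r_B-2\sigma. \]
It follows that $z\in\inte B$, a contradiction.
\end{proof}

We can now continue the holes in an arbitrary subspace. The device of shrinking the balls to a locally finite family of convex sets is taken from \cite{FLZ}. We shrink them by comparing depths, which makes an enumeration of the family unnecessary.

\begin{proposition}\label{p:UC}
Let $\X$ be uniformly convex and uniformly smooth, and let $\B$ be an interior-finite family of balls in $\X$. If $x\in H(\B)$ and $\Y\subseteq\X$ is an infinite-dimensional closed subspace, then $x$ is not isolated in $H(\B)\cap(x+\Y)$.
\end{proposition}

\begin{proof}
Assume that $x=0$ and that the conclusion fails. Take $a,M$ as in Lemma~\ref{l:radii}, with $a$ so small that $\Phi>0$ on $(\Y\cap B(0,a))\setminus\{0\}$. For $B\in\B$, define
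\[ E_B\coloneqq\{y\in\Y\colon a/2\leq\|y\|\leq a,\ d_B(y)>\Phi(y)/2\},\qquad C_B\coloneqq\conv E_B. \]
We have $E_B\subseteq B$, and $r_B\leq M$ whenever $E_B\neq\emptyset$. The sets $C_B$ lie in $\Y\cap B(0,a)$ and cover $\{y\in\Y\colon a/2\leq\|y\|\leq a\}$. Since $0\in H(\B)$, Lemma~\ref{l:hull} shows that they all miss $U(0,c)$, where $c\coloneqq\min\{a/4,\sigma(a/2,M)\}$. By Lemma~\ref{l:FLZ}, the family $\{C_B\}_{B\in\B}$ fails to be locally finite at some $z\in\Y$. Necessarily $c\leq\|z\|\leq a$, so $\eta\coloneqq\Phi(z)/4$ is positive.

If $E_B$ contains a point $y\in U(z,\eta)$, then
\[ d_B(z)>d_B(y)-\eta>\tfrac12\Phi(y)-\eta>\tfrac32\eta-\eta>0. \]
Therefore $E_B\subseteq B\setminus U(z,\eta)$ whenever $z\notin\inte B$. For all these balls, Lemma~\ref{l:hull} shows that $C_B$ misses $U(z,\sigma(\eta,M))$. Only finitely many balls remain, which contradicts the choice of $z$.
\end{proof}

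\begin{proof}[Proof of Theorem~\ref{B}]
One implication is Theorem~\ref{t:cover}. Conversely, let $\B$ be a point-finite covering of $\X$ by balls. By Theorem~\ref{t:DB}, we have $\kappa\geq\cc$, and the interiors of the members of $\B$ do not cover $\X$. Thus $H(\B)\neq\emptyset$.

We apply Proposition~\ref{p:tree} to a basis as in Fact~\ref{f:M}. Hypothesis (ii) is Proposition~\ref{p:UC}. For hypothesis (i), let $z\neq0$, take $f\in S_{\X^*}$ with $f(z)=\|z\|$, and put $\Sigma(z)\coloneqq\{\gamma\colon f(e_\gamma)\neq0\}$. This set is countable. If $h\in\X(\kappa\setminus\Sigma(z))$ is non-zero, then $f(z+h)=\|z\|$, and strict convexity yields $\|z+h\|>\|z\|$. Hence $\kappa^\omega\leq|\B|\cdot\cc\leq\kappa$, by \eqref{eq:card}.
\end{proof}

\section{Disjoint tilings by star-shaped bodies}\label{s:star}
This section is devoted to Theorem~\ref{C}. We first learn how to cut a $G_\delta$ set into few small closed pieces, and then we turn each piece into a tile.

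\subsection{Partitions into closed sets}
The first lemma is known; for $\aT=\omega_1$ it is essentially due to Miller \cite[Theorem~3]{Miller}. We give the short argument.

\begin{lemma}\label{l:Polish}
Every Polish space can be partitioned into at most $\aT$ compact sets.
\end{lemma}

\begin{proof}
Let $\PP$ be a partition of $[0,1]$ into $\aT$ non-empty closed sets. Let $O$ be the union of the open subsets of $[0,1]$ that meet only countably many members of $\PP$. By the Lindel\"of property, $O$ itself meets only countably many members. As $\aT$ is uncountable, the compact set $F\coloneqq[0,1]\setminus O$ is non-empty. For each $P\in\PP$, the set $P\cap F$ is nowhere dense in $F$, since an open set contained in $P\cup O$ is contained in $O$.

Choose a countable $\PP_0\subseteq\PP$ that covers the rationals of $[0,1]$ and a dense subset of $F$. Then $N\coloneqq F\setminus\bigcup\PP_0$ is a zero-dimensional $G_\delta$ set, and both $N$ and $F\setminus N$ are dense in $F$. So the compact subsets of $N$ have empty interior in $N$, and $N$ is homeomorphic to the Baire space by the Alexandrov--Urysohn theorem \cite[Theorem~7.7]{Kechris}. The compact sets $P\cap F$, for $P\in\PP\setminus\PP_0$, partition $N$. Finally, every Polish space is the image of a closed subset of the Baire space under a continuous bijection \cite[Theorem~7.9]{Kechris}.
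\end{proof}

The induction in the second part of the next proof is a standard one; compare \cite{BM}.

\begin{lemma}\label{l:pieces}
Let $\kappa\geq\aT$, let $Y$ be a complete metric space of density at most $\kappa$, and let $G$ be a $G_\delta$ subset of $Y$. Then $G$ can be partitioned into at most $\kappa$ sets that are closed in $Y$ and have diameter at most $1/4$. If $\kappa<\omega_\omega$, these sets can be taken compact.
\end{lemma}

\begin{proof}
Write $G=\bigcap_{n<\omega}O_n$, with $O_n$ open. By Stone's theorem \cite{Stone}, $Y$ has an open covering $\bigcup_{n<\omega}\V_n$ by sets of diameter at most $1/4$, such that each family $\V_n$ is disjoint. In particular, $|\V_n|\leq\kappa$. Choose continuous functions $f_n,g_n\colon Y\to[0,1]$ that are positive exactly on $O_n$ and on $\bigcup\V_n$ respectively. Put
\[ \Psi\coloneqq\big((f_n)_{n<\omega},(g_n)_{n<\omega}\big)\colon Y\to[0,1]^\omega\times[0,1]^\omega. \]
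The sets
\[ Q_m\coloneqq\{(a,b)\colon a_n>0\text{ for all }n,\ b_n=0\text{ for }n<m,\ b_m>0\} \]
are Polish and pairwise disjoint, and $G=\bigcup_m\Psi^{-1}(Q_m)$. By Lemma~\ref{l:Polish}, partition each $Q_m$ into at most $\aT$ compact sets $L$. The set $\Psi^{-1}(L)$ is closed in $Y$ and is covered by the disjoint open sets in $\V_m$. Its intersections with them are therefore closed in $Y$. These intersections form the required partition.

For the second part, we show by induction on $n$ that every completely metrisable space $Z$ of density at most $\omega_n$ can be partitioned into at most $\omega_n$ Polish subspaces. The case $n=0$ is trivial. Let $\{z_\beta\}_{\beta<\omega_{n+1}}$ be dense in $Z$, and let $Z_\alpha$ be the closure of $\{z_\beta\}_{\beta<\alpha}$, for $\alpha<\omega_{n+1}$. The sets $Z_\alpha\setminus\bigcup_{\beta<\alpha}Z_\beta$ partition $Z$. Such a set is empty if $\alpha$ has uncountable cofinality, and it is a $G_\delta$ subset of $Z_\alpha$ otherwise. In either case the inductive hypothesis applies to it. If $\kappa=\omega_n$, we apply this statement, followed by Lemma~\ref{l:Polish}, to each of the closed pieces obtained above.
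\end{proof}

\subsection{The tiles}
Let $\kappa\geq\aT$. As $\kappa$ is uncountable, we can identify $\ell_1(\kappa)$ with $\X\coloneqq\ell_1(\omega_1\times\kappa)$. For $\xi<\omega_1$, let $\Y_\xi\coloneqq\ell_1(\xi\times\kappa)$, and let $P_\xi$ be the canonical projection onto $\Y_\xi$. Since supports are countable, $\X=\bigcup_{\xi<\omega_1}\Y_\xi$. We say that an index $i=(\xi,\alpha)$ has \emph{level} $\xi$.

Fix $\tau\in\{\frac12,1\}$. Suppose that $i$ has level $\xi$ and that $K_i\subseteq\Y_\xi$ is a non-empty closed set of diameter at most $1/4$. Decompose $x\in\X$ as
\[ x=y+te_i+z,\qquad\text{where } y\coloneqq P_\xi x\text{ and } t\coloneqq x(i), \]
and define
\[ \Theta_i(x)\coloneqq\dist(y,K_i)+\|z\|-\tau\big(1-|t-1|\big),\qquad T_i\coloneqq\{x\in\X\colon\Theta_i(x)\leq0\}. \]
If $\tau=1$, then $\Theta_i(x)=\dist(x,K_i+e_i)-1$. So, if $\tau=1$ and $K_i$ is compact, $T_i=(K_i+e_i)+B_\X$.

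\begin{lemma}\label{l:tile}
With the above notation, the following hold.
\begin{enumerate}
\item $\Theta_i$ is $1$-Lipschitz, and $\Theta_i(x)=\Theta_i(P_\eta x)+\|x-P_\eta x\|$ for every $\eta>\xi$.
\item If $x\in T_i$, then $\dist(y,K_i)+\|z\|\leq\tau t$. In particular, $t\geq0$ on $T_i$, and $\{x\in T_i\colon x(i)=0\}=K_i$.
\item $T_i$ is a star-shaped body, and $B(p,\frac12)\subseteq T_i\subseteq B(p,\frac54)$ for some $p\in\X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from the additivity of the norm on disjoint supports. Item (ii) follows from the inequality $1-|t-1|\leq t$, because $K_i$ is closed and $\Theta_i$ vanishes on $K_i$.

For (iii), pick $k_0\in K_i$ and put $p\coloneqq k_0+e_i$. For $s\in(0,1]$ we have
\[ \dist\big((1-s)y+sk_0,K_i\big)\leq(1-s)\dist(y,K_i)+s\diam K_i. \]
Hence, for $x\in T_i$,
\[ \Theta_i\big((1-s)x+sp\big)\leq(1-s)\Theta_i(x)+s\big(\tfrac14-\tau\big)<0. \]
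So $(x,p]$ lies in the interior of the closed set $T_i$, which is therefore a star-shaped body. Since $\Theta_i(p)=-\tau$, item (i) gives $B(p,\frac12)\subseteq T_i$. Finally, for $x\in T_i$ we have $|t-1|\leq1$ and
\[ \|x-p\|\leq\tfrac14+\dist(y,K_i)+\|z\|+|t-1|\leq\tfrac14+\tau(1-|t-1|)+|t-1|\leq\tfrac54.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The implication (iii)$\Rightarrow$(ii) is clear. A tiling of $\ell_1(\kappa)$ has at most $\kappa$ tiles. If it is disjoint, its trace on a segment joining two different tiles is a non-trivial partition into closed sets. This proves (ii)$\Rightarrow$(i).

Assume now that $\kappa\geq\aT$. If $\kappa<\omega_\omega$, we take $\tau=1$ and choose all the sets $K_i$ below to be compact. Otherwise we take $\tau=\frac12$. By Lemma~\ref{l:tile}(iii), it is enough to find sets $K_i$ such that the corresponding $T_i$ partition $\X$.

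\smallskip
\textbf{Step 1: the construction.}
By induction on $\xi<\omega_1$, we choose a set $I_\xi$ of indices of level $\xi$ and sets $K_i\subseteq\Y_\xi$, for $i\in I_\xi$. We shall ensure that the tiles of level at most $\xi$ cover $\Y_\xi$.

Suppose that this has been done for all $\eta<\xi$. For $\eta<\xi$ and $n\geq1$, put
\[ F_{\eta,n}\coloneqq\bigcup_{i\in I_\eta}\{x\in T_i\colon x(i)\geq1/n\}. \]
The ball $U(x,\frac1{2n})$ meets the $i$-th set of this union only if $x(i)\geq\frac1{2n}$. Thus the union is locally finite, and $F_{\eta,n}$ is closed. By Lemma~\ref{l:tile}(ii) and the inductive hypothesis, the union of the tiles of level less than $\xi$ equals
\[ \bigcup_{\eta<\xi}\Big(\Y_\eta\cup\bigcup_{n\geq1}F_{\eta,n}\Big), \]
which is an $F_\sigma$ set because $\xi$ is countable. Therefore the set $G_\xi$ of points of $\Y_\xi$ that are still uncovered is a $G_\delta$. We partition it as in Lemma~\ref{l:pieces}, and we index the non-empty pieces as $K_i$, $i\in I_\xi\subseteq\{\xi\}\times\kappa$. Since $K_i\subseteq T_i$, the subspace $\Y_\xi$ is now covered. At the end of the induction, the tiles cover $\X$.

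\smallskip
\textbf{Step 2: tiles of the same level are disjoint.}
Let $i,j\in I_\xi$ be distinct, suppose that $x\in T_i\cap T_j$, and put $y\coloneqq P_\xi x$. Lemma~\ref{l:tile}(ii) gives $x(i),x(j)\geq0$ and
\[ \dist(y,K_i)+x(j)\leq x(i),\qquad\dist(y,K_j)+x(i)\leq x(j). \]
Adding these inequalities, we obtain $y\in K_i\cap K_j$, which is impossible.

\smallskip
\textbf{Step 3: tiles of different levels are disjoint.}
Let $i\in I_\xi$ and $j\in I_\eta$, where $\xi<\eta$. Since $K_j\subseteq G_\eta$, the function $\Theta_i$ is positive on $K_j$. Let $m\geq0$ be its infimum there. Take $x\in T_j$, and put $y\coloneqq P_\eta x$ and $t\coloneqq x(j)$. By Lemma~\ref{l:tile}(i) and (ii),
\[ \Theta_i(x)=\Theta_i(y)+\|x-y\|\geq m-\dist(y,K_j)+t\geq m+(1-\tau)t. \]
If $\tau=1$, then $m>0$ by compactness of $K_j$. If $\tau=\frac12$ and $t>0$, the right-hand side is again positive. If $t=0$, then $x\in K_j$. In every case $\Theta_i(x)>0$, that is, $x\notin T_i$.
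\end{proof}

\section{Open problems}\label{s:problems}
We close with three questions suggested by the proofs. Smoothness plays no role in Theorem~\ref{t:cover}, while we used it for the converse, in particular to bound the radii locally.

\begin{problem}
Let $\X$ be a uniformly convex Banach space of density $\kappa$ that has a point-finite covering by balls. Must $\kappa^\omega=\kappa$?
\end{problem}

Proposition~\ref{p:octa} excludes tilings by balls in separable $L_1$ spaces. Our treatment of $\ell_1(\kappa)$, on the other hand, depends on the presence of atoms.

\begin{problem}
Is there a non-atomic measure $\mu$ such that $L_1(\mu)$ admits a tiling by balls?
\end{problem}

Finally, the last clause of Theorem~\ref{C} cannot be extended to $\kappa=\omega_\omega$, by \cite[Theorem~1.2]{KS}. It does hold when $\kappa^\omega=\kappa$, by Klee's theorem.

\begin{problem}
For which $\kappa>\omega_\omega$ does $\ell_1(\kappa)$ admit a normal disjoint tiling by bodies $K+B_{\ell_1(\kappa)}$, with $K$ compact?
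\end{problem}

\begin{thebibliography}{99}

\bibitem{BM} W.R.~Brian and A.W.~Miller, \emph{Partitions of $2^\omega$ and completely ultrametrizable spaces}, Topology Appl. \textbf{184} (2015), 61--71.

\bibitem{Corson} H.H.~Corson, \emph{Collections of convex sets which cover a Banach space}, Fund. Math. \textbf{49} (1961), 143--145.

\bibitem{DB} C.A.~De~Bernardi, \emph{A note on point-finite coverings by balls}, Proc. Amer. Math. Soc. \textbf{149} (2021), 3417--3424; arXiv:2007.05242.

\bibitem{DRSS} C.A.~De~Bernardi, T.~Russo, \c{S}.~Sezgek, and J.~Somaglia, \emph{Packings in classical Banach spaces}, arXiv:2602.12934.

\bibitem{DRSSell1} C.A.~De~Bernardi, T.~Russo, \c{S}.~Sezgek, and J.~Somaglia, \emph{Tilings and coverings by balls in $\ell_1$}, arXiv:2604.15092.

\bibitem{DSV} C.A.~De~Bernardi, J.~Somaglia, and L.~Vesel\'y, \emph{Star-finite coverings of Banach spaces}, J. Math. Anal. Appl. \textbf{491} (2020), 124384.

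\bibitem{Ekeland} I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem{FLZ} V.P.~Fonf, M.~Levin, and C.~Zanco, \emph{Covering $L^p$ spaces by balls}, J. Geom. Anal. \textbf{24} (2014), 1891--1897.

\bibitem{FZ06} V.P.~Fonf and C.~Zanco, \emph{Covering a Banach space}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2607--2611.

\bibitem{FZ14} V.P.~Fonf and C.~Zanco, \emph{Covering the unit sphere of certain Banach spaces by sequences of slices and balls}, Canad. Math. Bull. \textbf{57} (2014), 42--50.

\bibitem{HMVZ} P.~H\'ajek, V.~Montesinos, J.~Vanderwerff, and V.~Zizler, \emph{Biorthogonal systems in Banach spaces}, Springer, New York, 2008.

\bibitem{Kechris} A.S.~Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics \textbf{156}, Springer, New York, 1995.

\bibitem{Klee} V.~Klee, \emph{Dispersed Chebyshev sets and coverings by balls}, Math. Ann. \textbf{257} (1981), 251--260.

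\bibitem{KS} P.~Koszmider and P.~Szewczak, \emph{On disjoint tilings of $\ell_1(\kappa)$ by star-shaped bodies}, arXiv:2609.35180.

\bibitem{Miller} A.W.~Miller, \emph{Covering $2^\omega$ with $\omega_1$ disjoint closed sets}, The Kleene Symposium, North-Holland, Amsterdam, 1980, 415--421.

\bibitem{Sierpinski} W.~Sierpi\'nski, \emph{Un th\'eor\`eme sur les continus}, T\^ohoku Math. J. \textbf{13} (1918), 300--303.

\bibitem{Stone} A.H.~Stone, \emph{Paracompactness and product spaces}, Bull. Amer. Math. Soc. \textbf{54} (1948), 977--982.

\end{thebibliography}
\end{document}
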